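\documentclass[a4paper]{amsart}
\usepackage[british]{babel}
\usepackage{amssymb,enumitem,mathtools}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{example}[equation]{Example}

\DeclareMathOperator{\KK}{KK}
\DeclareMathOperator{\K}{K}
\DeclareMathOperator{\RK}{RK}
\DeclareMathOperator{\VK}{VK}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\rank}{rank}
\newcommand*{\G}{\mathcal G}
\newcommand*{\E}{\mathcal E}
\newcommand*{\U}{\mathcal U}
\newcommand*{\C}{\mathbb C}
\newcommand*{\Z}{\mathbb Z}
\newcommand*{\R}{\mathbb R}
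\newcommand*{\N}{\mathbb N}
\newcommand*{\Sph}{\mathbb S}
\newcommand*{\D}{\mathbb D}
\newcommand*{\abs}[1]{\lvert#1\rvert}
\newcommand*{\norm}[1]{\lVert#1\rVert}
\newcommand*{\defeq}{\mathrel{\vcentcolon=}}

\begin{document}

\title[Vector bundles and K-theory without cocompactness]{Equivariant vector bundles and representable K-theory without cocompactness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine when equivariant vector bundles compute the representable K-theory of a proper groupoid action that need not be cocompact. Three conditions suffice. They concern the supply of vector bundles, the dimension of the orbit space, and the inertia space. They are also necessary if the orbit space is locally finite-dimensional outside a compact subset. The first two conditions alone give an isomorphism in negative degrees and an injection with explicit range in degree zero.
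\end{abstract}
\maketitle

\section{Introduction}

A vector bundle on a connected space has one finite rank, whereas the kernels in a family of Fredholm operators may become arbitrarily large at infinity. Hence the K-theory built from vector bundles may differ from representable K-theory if the space is not compact. This article studies the difference in the equivariant setting.

Let \(\G\) be a locally compact groupoid with Haar system, let \(X\) be a proper \(\G\)-space, and let \(A\subseteq X\) be closed and invariant. Heath Emerson and Ralf Meyer \cite{EM} compare the two theories by means of a natural map
\begin{equation}\label{eq:mu}
\mu^{-n}_{X,A}\colon \VK^{-n}_\G(X,A)\to\RK^{-n}_\G(X,A),\qquad n\ge0.
\end{equation}
They prove that it is bijective for all \(A\) and \(n\) under two assumptions \cite[Theorems 6.4 and 6.14]{EM}. First, the orbit space \(Z\defeq\G\backslash X\) is compact. Secondly, there are \emph{enough vector bundles}: each irreducible representation of the stabiliser of each point occurs in the fibre of some equivariant vector bundle on \(X\). This covers earlier theorems by Chris Phillips \cite{Phillips}, Wolfgang L\"uck and Bob Oliver \cite{LO}, and Juliane Sauer \cite{Sauer}. The case of non-compact \(Z\) is left open in \cite[\S7]{EM}. It is suggested there to assume that \(Z\) has finite dimension and that there is a \emph{full} vector bundle, that is, one that contains all irreducible representations of all stabilisers.

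Much is now known about the existence of such bundles. John Pardon \cite{Pardon} constructs them on coarsely finite-dimensional orbispaces with stabilisers of bounded order, and Enrique Becerra and Ernesto Lupercio \cite{BL} give explicit ranks for orbifolds. Pardon deduces that vector bundles define a cohomology theory on these orbispaces, and he expects it to agree with the Fredholm model in reasonable cases. Without a dimension bound, the two theories differ even for the trivial group, as the computation for classifying spaces by Stefan Jackowski and Bob Oliver \cite{JO} shows.

We remove the compactness assumption and replace the sufficient criterion by a characterisation. To describe it, let \(Z\) be connected. We show that \eqref{eq:mu} is bijective for all \(A\) and \(n\) if
\begin{itemize}
\item for each equivariant vector bundle \(W\) on a closed invariant subset, there is one on \(X\) whose fibres contain the irreducible summands of the fibres of \(W\);
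\item each open covering of \(Z\) has an open refinement of bounded multiplicity;
\item each invariant, locally constant function from the inertia space of \(X\) to \(\N\) is bounded.
\end{itemize}
These conditions are also necessary if \(Z\) is locally finite-dimensional outside a compact subset. This proviso holds for all cocompact actions and for all smooth proper actions on manifolds. The first two conditions characterise bijectivity for \(n\ge1\). They imply that \(\mu^0_{X,A}\) is injective and that its range consists of the classes with bounded pointwise index. Theorem~\ref{the:main} states all this for arbitrary orbit spaces, where bounds have to be replaced by locally constant functions. For compact \(Z\), it gives the theorem of Emerson and Meyer and its converse.

The criterion becomes very concrete for Lie groups and Lie groupoids. If \(Z\) is connected, the first two conditions say that there are enough vector bundles and that, outside a compact subset, \(Z\) has finite dimension and the stabilisers have bounded order. Thus the two assumptions suggested in \cite{EM} suffice in negative degrees, but a full vector bundle is not necessary. In degree zero they do not suffice, even for \(\Z/2\) acting on a graph. The condition on the inertia space is exactly what is missing. It also decides when Pardon's expectation holds for orbispaces with connected coarse space that are presented by second countable, locally compact \'etale groupoids.

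To prove sufficiency, we put a family of Fredholm operators into general position and form its index bundle as in \cite{Atiyah, Janich}. For necessity, we use characteristic classes that vanish on all K-theory classes obtained by clutching from bundles of a given rank. Neither argument uses slices or cell decompositions, which need not exist for general groupoids.

\section{Basic definitions}

We use complex K-theory, and \(0\in\N\). The groupoid \(\G\) and the proper \(\G\)-space \(X\) are second countable, locally compact and Hausdorff, and \(\G\) has a Haar system. Then \(Z=\G\backslash X\) is locally compact, second countable and metrisable. We identify invariant functions on \(X\) with functions on \(Z\), and we write \(X_B\) for the pre-image of \(B\subseteq Z\). Dimension means covering dimension.

The stabiliser \(H_x\) of \(x\in X\) is compact. The \emph{inertia space} is the \(\G\)-space
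\[
IX\defeq\{(x,g)\mid x\in X,\ g\in H_x\}.
\]
Its projection to \(X\) is proper, hence closed. A \emph{bundle} on a \(\G\)-space is an equivariant vector bundle. Its rank is locally constant and need not be bounded. We equip bundles with invariant inner products.

The group \(\VK^0_\G(X,A)\) consists of the isomorphism classes of triples \((V^+,V^-,\varphi)\), where \(V^\pm\) are bundles on \(X\) and \(\varphi\colon V^+|_A\to V^-|_A\) is an isomorphism, modulo addition of triples for which \(\varphi\) extends to an isomorphism on \(X\). The representable theory is
\[
\RK^*_\G(X,A)\defeq\KK^{\G\ltimes X}_*\bigl(C_0(X),C_0(X\setminus A)\bigr).
\]
In both theories, the group of degree \(-n\) is the group of degree \(0\) of the pair \((X\times\Sph^n,X\times\{\star\}\cup A\times\Sph^n)\). The theory \(\RK^*_\G\) is multiplicative, homotopy invariant and Morita invariant, has excision and long exact sequences, and turns disjoint unions into products \cite[\S4.1]{EM}.

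All operators below are adjointable, equivariant operators between countably generated equivariant Hilbert \(C_0(X)\)-modules. We call \(T\) \emph{locally compact} if \(fT\) is compact for all \(f\in C_0(X)\). Then \(x\mapsto\norm{T_x}\) is continuous.

\begin{definition}
A \emph{Fredholm family} is an operator \(F\colon\E^+\to\E^-\) for which \(1-F^*F\) and \(1-FF^*\) are locally compact. A \emph{perturbation} of \(F\) is an operator \(F+T\) with locally compact \(T\). The \emph{corank} of \(F\) is the function \(x\mapsto\dim\coker F_x\).
\end{definition}

The following facts are standard.

\begin{lemma}\label{lem:basic}
\begin{enumerate}[label=\textup{(\arabic*)}]
\item Bundle maps and locally compact operators extend from closed invariant subsets to \(X\). So do compact \(H_x\)-equivariant operators between the fibres at a point \(x\).
\item Over an invariant neighbourhood of \(x\), a Fredholm family \(F\) is the orthogonal sum of an invertible operator and a bundle map \(W^+\to W^-\), where \(W^+_x=\ker F_x\) and \(W^-_x\cong\coker F_x\).
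\item The functor \(\VK^0_\G\) is homotopy invariant. Each bundle on \(X\times\Sph^n\) is a direct summand of a bundle pulled back from \(X\).
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), extend non-equivariantly and average with a cut-off function. An \(H_x\)-equivariant operator first extends to the closed orbit of \(x\) by equivariance.

For (2), choose \(\delta\in(0,1)\) such that the spectra of \(F_x^*F_x\) and \(F_xF_x^*\) miss \((0,2\delta]\). On an invariant neighbourhood of \(x\), the spectra miss \([\delta/2,\delta]\). The spectral projections for \([0,\delta]\) are locally compact there, so that their ranges \(W^\pm\) are bundles \cite[Theorem 5.2]{EM}.

For (3), recall that bundles on \(X\times[0,1]\) are pulled back from \(X\) \cite[\S2]{EM2}. Let \((u_t)\) be a path of automorphisms of \(V|_A\) with \(u_0=1\). Extend it from \(X\times\{0\}\cup A\times[0,1]\) to a bundle map \(\tilde u\) on \(X\times[0,1]\). If \(\psi\colon Z\to[0,1]\) is \(1\) on \(A\) and vanishes outside a small neighbourhood of \(A\), then \(\tilde u(x,\psi(x))\) is an automorphism that extends \(u_1\). So homotopic triples are isomorphic. The last assertion follows from a partition of unity for a covering of \(\Sph^n\) by two discs.
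\end{proof}

By (2), the dimensions of the kernel and cokernel are upper semicontinuous. A bound on the corank over a compact subset of \(Z\) survives perturbations that are small over that subset. If all \(F_x\) are surjective, then \(\ker F\) is a bundle.

The group \(\RK^0_\G(X,A)\) consists of the homotopy classes of Fredholm families whose Hilbert modules vanish over \(A\) \cite[\S3.3]{EM}. We may equally well use families and homotopies that are invertible at the points of \(A\). Indeed, such a family \(F\) is linearly homotopic to \(F\max(\abs F,\varepsilon)^{-1}\), which is unitary over \(A\) if the continuous function \(\varepsilon\colon Z\to(0,1]\) is small enough. The latter family is homotopic to its restriction to \(\E^\pm\cdot C_0(X\setminus A)\), as in the proof of \cite[Theorem 4.19]{EM}. In this picture, \(\mu^0_{X,A}\) maps \((V^+,V^-,\varphi)\) to an extension of \(\varphi\) to a bundle map on \(X\), with inner products chosen to make it bounded.

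A class \(\xi=[F]\) has an index
\[
\ind_x\xi\defeq[\ker F_x]-[\coker F_x]=\sum_\varrho n_\varrho[\varrho]
\]
in the representation ring \(R(H_x)\), where \(\varrho\) runs through the irreducible representations. We put \(\abs\xi(x)\defeq\sum\abs{n_\varrho}\dim\varrho\). The characters of these indices form an invariant function \(\chi_\xi\colon IX\to\C\), which is continuous by Lemma~\ref{lem:basic}(2).

\begin{definition}
A non-negative function on a space over \(Z\) is \emph{tame} if it is bounded above by the pull-back of a locally constant function \(Z\to\N\).

A bundle \(V\) on \(X\) \emph{dominates} a bundle \(W\) on \(A\subseteq X\) if, for all \(x\in A\), each irreducible summand of \(W_x\) occurs in \(V_x\).
\end{definition}

If \(Z\) is compact or connected, then tame means bounded. The \emph{multiplicity} of a family of subsets of \(Z\) is the function that counts the members containing a point. Our three conditions are the following.
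\begin{itemize}
\item[(V)] Each bundle on a closed invariant subset is dominated by a bundle on \(X\).
\item[(D)] Each open covering of \(Z\) has an open refinement with tame multiplicity.
\item[(I)] Each invariant, locally constant function \(IX\to\N\) is tame.
\end{itemize}
For connected \(Z\), condition (D) says that \(Z\) is finitistic, a notion that goes back to Richard Swan \cite{Swan}; see also \cite{DMS}.

\begin{theorem}\label{the:main}
Let \(X\) be a proper \(\G\)-space, and let \(A\) run through its closed invariant subsets.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item Assume \textup{(V)} and \textup{(D)}. Then \(\mu^{-n}_{X,A}\) is bijective for \(n\ge1\), and \(\mu^0_{X,A}\) is an isomorphism
\[
\VK^0_\G(X,A)\cong\bigl\{\xi\in\RK^0_\G(X,A)\bigm|\abs\xi\text{ is tame}\bigr\}.
\]
\item Assume \textup{(V)} and \textup{(D)}. Then \(\mu^0_{X,A}\) is surjective for all \(A\) if and only if \(\mu^0_{X,\emptyset}\) is surjective, if and only if \textup{(I)} holds.
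\item Assume that \(\mu^{-1}_{X,A}\) and \(\mu^{-2}_{X,A}\) are bijective for all \(A\). Then \textup{(V)} holds. If \(Z\) is locally finite-dimensional outside a compact subset, then \textup{(D)} holds as well.
\end{enumerate}
Therefore, if \(Z\) is locally finite-dimensional outside a compact subset, then \(\mu^{-n}_{X,A}\) is bijective for all \(A\) and all \(n\ge0\) if and only if \textup{(V)}, \textup{(D)} and \textup{(I)} hold.
\end{theorem}

We prove the three parts in Sections \ref{sec:Fredholm}, \ref{sec:characters} and \ref{sec:necessity}, respectively.

\section{Tame functions}

Fix a proper continuous function \(\ell\colon Z\to[0,\infty)\). The compact sets \(Z_j\defeq\ell^{-1}[0,j+1]\) exhaust \(Z\). We call the sets \(S_j\defeq\ell^{-1}[j,j+1]\) \emph{shells}. A \emph{discrete family} is a locally finite family of disjoint closed sets; the even shells and the odd shells are two examples. Since \(Z\) is Lindel\"of, a function on \(Z\) is tame once each point has a clopen neighbourhood on which it is bounded.

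The next two lemmas are easy if \(Z\) is connected.

\begin{lemma}\label{lem:discrete}
An upper semicontinuous function \(h\colon Z\to\N\) is tame if its restriction to each closed discrete subset is tame.
\end{lemma}

\begin{proof}
Let \(q\colon Z\to Q\) identify points that no clopen set separates. Give \(Q_i\defeq q(Z_i)\) the quotient topology from \(Z_i\). It is compact and its clopen sets separate points. So it is zero-dimensional and metrisable, and \(Q_i\subseteq Q_{i+1}\) is an embedding. Fix a metric on each \(Q_i\). Call a subset of \(Q\) closed or clopen if its intersections with all \(Q_i\) are so. The clopen subsets of \(Z\) and \(Q\) correspond to each other.

A point outside a closed set \(L\subseteq Q\) lies in a clopen set \(W\) that misses \(L\). Indeed, we may construct \(W_i=W\cap Q_i\) recursively, starting with some \(Q_i\) that contains the point. In each step, we separate the disjoint closed subsets \(W_i\) and \((Q_i\setminus W_i)\cup(L\cap Q_{i+1})\) of \(Q_{i+1}\) by a clopen set.

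Put \(C_j^m\defeq q(S_j\cap\{h\ge m\})\). Choose finite sets \(P_j\subseteq S_j\) such that \(q(P_j\cap\{h\ge m\})\cap Q_i\) is \(2^{-j}\)-dense in \(C_j^m\cap Q_i\) for all \(i,m\le j\). Their union \(P\) is closed and discrete.

Let \(z\in Z\). By assumption, there are a clopen set \(W\ni q(z)\) and \(m\in\N\) with \(h<m\) on \(P\cap q^{-1}(W)\). For fixed \(i\), the set \(W\cap Q_i\) has positive distance from its complement in \(Q_i\). Hence \(C_j^m\cap W\cap Q_i=\emptyset\) for all large \(j\). So \(L\defeq\bigcup_{j>j_0}C_j^m\cap W\) is closed, and it misses \(q(z)\) if \(j_0\) is large. Shrink \(W\) so that it misses \(L\). Then \(h<m\) on \(q^{-1}(W)\setminus Z_{j_0}\). Since \(h\) is bounded on \(Z_{j_0}\), it is bounded on \(q^{-1}(W)\).
\end{proof}

A \emph{continuum} is a non-empty, compact, connected set. Given a discrete family of continua \((Y_k)\) in \(Z\), we call a sequence of numbers \((a_k)\) tame if the function with value \(a_k\) on \(Y_k\) is tame.

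\begin{lemma}\label{lem:nu}
Let \(\nu\) be a monotone function from the compact subsets of \(Z\) to \(\N\) with \(\nu(\emptyset)=0\). Assume that
\begin{itemize}
\item \(\nu(Y\cup Y')=\max\{\nu(Y),\nu(Y')\}\) for disjoint \(Y\) and \(Y'\);
\item each \(Y\) has a compact neighbourhood \(Y'\) with \(\nu(Y')=\nu(Y)\);
\item \((\nu(Y_k))\) is tame for each discrete family of continua \((Y_k)\).
\end{itemize}
Then there is a locally constant \(r\colon Z\to\N\) with \(\nu(S_j\cap r^{-1}(m))\le m\) for all \(j,m\).
\end{lemma}

\begin{proof}
For \(z\) in an even shell, let \(h_0(z)\) be the value of \(\nu\) on the component of \(z\) in that shell. Put \(h_0=0\) elsewhere. A component of \(S_j\) has arbitrarily small clopen neighbourhoods in \(S_j\), hence one with the same value of \(\nu\). So \(h_0\) is upper semicontinuous. The components of even shells that meet a given closed discrete set form a discrete family. Thus \(h_0\) is tame by Lemma~\ref{lem:discrete}, and so is the analogous function \(h_1\) for the odd shells. Let \(r\ge h_0,h_1\) be locally constant. By compactness, \(S_j\cap r^{-1}(m)\) is a finite disjoint union of compact sets on which \(\nu\le m\).
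\end{proof}

\begin{proposition}\label{pro:D}
Condition \textup{(D)} holds if and only if, for each discrete family of continua \((Y_k)\), each sequence of natural numbers \(d_k\le\dim Y_k\) is tame.
\end{proposition}

\begin{proof}
Assume (D). Each \(Y_k\) has an open covering with no open refinement of multiplicity at most \(d_k\). Adding \(Z\setminus\bigcup Y_k\) to all members of these coverings gives an open covering of \(Z\). A locally constant bound for the multiplicity of a refinement exceeds \(d_k\) on \(Y_k\).

Conversely, let \(\U\) be an open covering of \(Z\). Let \(\nu(Y)\) be the least \(m\) such that \(Y\) is covered by a finite family of open subsets of \(Z\) that refines \(\U\) and has multiplicity at most \(m\). Since \(\nu(Y)\le\dim Y+1\), Lemma~\ref{lem:nu} applies and yields a function \(r\). Cover each \(S_j\cap r^{-1}(m)\) by such a family inside \(r^{-1}(m)\cap\ell^{-1}(j-\frac12,j+\frac32)\). Together, these families have multiplicity at most \(2r\).
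\end{proof}

\begin{lemma}\label{lem:colour}
Assume \textup{(D)}. For each open covering of \(Z\), there are a locally constant \(r\colon Z\to\N\) and a locally finite open refinement \(\bigcup_{i\ge1}\U_i\) such that each \(\U_i\) consists of disjoint subsets of \(\{r\ge i\}\). Hence \(r^{-1}(m)\) is covered by \(m\) discrete families that refine the given covering.
\end{lemma}

\begin{proof}
This is a well-known trick of John Milnor. Pass to a refinement of multiplicity at most \(r\), and let \((\psi_\alpha)\) be a locally finite partition of unity subordinate to it. Let \(\U_i\) consist of the sets \(\{\min_{\alpha\in S}\psi_\alpha>\sup_{\alpha\notin S}\psi_\alpha\}\), where \(S\) runs through the sets of \(i\) indices and an empty supremum is \(0\). For the last assertion, shrink this covering to a closed one.
\end{proof}

\begin{lemma}\label{lem:order}
Assume \textup{(V)}. Then each upper semicontinuous function \(h\colon Z\to\N\) with \(h(x)\le\abs{H_x}\) for all \(x\) is tame.
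\end{lemma}

\begin{proof}
By Lemma~\ref{lem:discrete}, we may restrict attention to a closed discrete set of orbits \(\G x_k\). By the Peter--Weyl Theorem, there is a finite set of inequivalent irreducible representations of \(H_{x_k}\) with \(\sum(\dim\varrho)^2\ge h(x_k)\). Their direct sums define a bundle on \(\bigcup\G x_k\). If \(V\) dominates it, then \(h(x_k)\le(\rank V)^2\) at \(x_k\).
\end{proof}

\section{From Fredholm operators to vector bundles}\label{sec:Fredholm}

\subsection{General position}

Fredholm operators of fixed index with a large cokernel form a set of large codimension (see \cite{Koschorke}). We need a version of this fact for varying stabilisers.

\begin{lemma}\label{lem:generic}
Let \(F\) be a Fredholm family, let \(d,m\in\N\), and let \(Y\subseteq Z\) be compact with \(\dim Y\le d\). Assume that
\[
\dim\Hom_{H_x}(\sigma^+,\sigma^-)>d
\]
whenever \(x\in X_Y\) and \(\sigma^\pm\) are finite-dimensional representations of \(H_x\) with \([\sigma^+]-[\sigma^-]=\ind_x[F]\) and \(\dim\sigma^->m\). Then the perturbations of \(F\) with corank at most \(m\) over \(Y\) are open and dense among all perturbations, in the norm topology.
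\end{lemma}

\begin{proof}
For compact \(C\subseteq Y\), let \(O(C,c)\) be the open set of perturbations with corank at most \(c\) over \(C\). Each perturbation lies in some \(O(Y,c)\) and has the same indices as \(F\). So it suffices to approximate \(F\in O(Y,c)\) by elements of \(O(Y,c-1)\) when \(c>m\). We claim that each point of \(Y\) has a compact neighbourhood \(C\) in \(Y\) such that \(O(C,c-1)\) is dense in some ball around \(F\). This is enough because finitely many such sets \(C\) cover \(Y\).

The claim is clear at points where the corank is less than \(c\). Let it be \(c\) at \(x\), and split \(F\) near \(x\) as in Lemma~\ref{lem:basic}(2), with \(\rank W^-=c\). The assumption and Lemma~\ref{lem:basic}(1) provide bundle maps \(T_0,\dotsc,T_d\colon W^+\to W^-\) that are linearly independent at \(x\), hence over a compact neighbourhood \(C\). Write a perturbation close to \(F\) as a block matrix
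\[
F'=\begin{pmatrix}a&b\\b'&e\end{pmatrix},\qquad a\colon W^+\to W^-.
\]
Then \(e\) is invertible over \(C\), and \(F'\) has the same corank there as \(s\defeq a-be^{-1}b'\). So \(F'\in O(C,c-1)\) if \(s\) vanishes nowhere over \(C\).

Project \(s\) orthogonally onto the span of the \(T_i\), using the Hilbert--Schmidt inner product. The coefficients form a continuous map \(C\to\C^{d+1}\). Since \(\dim C\le d\), we can make it miss \(0\) by adding an arbitrarily small map \((\lambda_i)\) \cite[Chapter VI]{HW}. Extend the \(\lambda_i\) to small functions on \(Z\) with support in a fixed compact set over which the splitting is defined. Then \(F'+\sum\lambda_iT_i\) is close to \(F'\) and belongs to \(O(C,c-1)\).
\end{proof}

\begin{proposition}\label{pro:corank}
Assume \textup{(V)} and \textup{(D)}. Let \(F\) be a Fredholm family with tame \(\abs{[F]}\), and let \(\varepsilon\colon Z\to(0,1]\) be continuous. Then there is a perturbation \(F'\) with tame corank and \(\norm{F'_x-F_x}\le\varepsilon(x)\) for all \(x\).
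\end{proposition}

\begin{proof}
For compact \(Y\subseteq Z\), let \(\nu(Y)\) be the least \(m\) such that some perturbation \(F'\) has corank at most \(m\) and satisfies \(\norm{F'_x-F_x}<\varepsilon(x)/2\) over \(Y\). The first two assumptions of Lemma~\ref{lem:nu} follow from cutting off and from semicontinuity.

Suppose that \(\dim Y\le d\) and that \(\abs{[F]}\le b\) and \(\abs{H_x}\le N\) over \(Y\). If \([\sigma^+]-[\sigma^-]=\ind_x[F]\) and \(\dim\sigma^->b+Nd\), then \(\sigma^+\) and \(\sigma^-\) have a common subrepresentation of dimension greater than \(Nd\). It has more than \(d\) irreducible summands. So Lemma~\ref{lem:generic} gives \(\nu(Y)\le b+Nd\).

Now let \((Y_k)\) be a discrete family of continua. Put
\[
b_k\defeq\max_{Y_k}\abs{[F]},\qquad
d_k\defeq\min\{\nu(Y_k),\dim Y_k\},\qquad
N_k\defeq\min\Bigl\{\nu(Y_k),\sup_{x\in X_{Y_k}}\abs{H_x}\Bigr\}.
\]
The sequence \((b_k)\) is tame by assumption, and \((d_k)\) is tame by Proposition~\ref{pro:D}. So is \((N_k)\), by Lemma~\ref{lem:order} for a function supported at one point of each \(Y_k\). We have \(\nu(Y_k)\le b_k+(N_k+1)(d_k+1)\). This is trivial if \(d_k\) or \(N_k\) equals \(\nu(Y_k)\), and follows from the previous paragraph otherwise. Thus Lemma~\ref{lem:nu} applies and yields a function \(r\).

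The sets \(S_j\cap r^{-1}(m)\) with even \(j\) form a discrete family. Cutting off the corresponding perturbations, we get one perturbation within \(\varepsilon/2\) of \(F\) that has corank at most \(r\) over the even shells. This bound survives all further perturbations that are pointwise bounded by a suitable continuous function \(\varepsilon'\) with \(0<\varepsilon'\le\varepsilon/2\). Repeat the argument with the new family, with \(\varepsilon'\), and with the odd shells.
\end{proof}

\subsection{The index bundle}

\begin{lemma}\label{lem:dominate}
Let \(p\colon X'\to X\) be a proper equivariant map and let \(F\) be a Fredholm family on \(X'\). If \(X\) has enough vector bundles and \(B\subseteq Z\) is compact, then there is a bundle \(V\) on \(X\) such that each irreducible summand of \(\coker F_y\) occurs in \((p^*V)_y\) for all \(y\in p^{-1}(X_B)\). If \textup{(V)} holds, then this is also true for \(B=Z\).
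\end{lemma}

\begin{proof}
Let \(y\in X'\). Since \(H_y\) is a closed subgroup of \(H_{p(y)}\), there is a bundle \(V\) on \(X\) such that \(\coker F_y\) embeds in \((p^*V)_y\). Lemma~\ref{lem:basic}(1) gives an operator \(\phi\colon p^*V\to\E^-\) such that the Fredholm family \((F,\phi)\colon\E^+\oplus p^*V\to\E^-\) is surjective at \(y\). It remains so on an invariant neighbourhood of \(y\), where the cokernels of \(F\) are quotients of the fibres of \(p^*V\). Since \(p^{-1}(X_B)\) is cocompact, a finite sum of such bundles works over \(B\).

Let \(V_j\) work over \(S_j\). The restrictions of the \(V_j\) to the even shells form a bundle on a closed invariant subset, and so do those to the odd shells. If (V) holds, we dominate both and take the direct sum.
\end{proof}

We may apply this to the family \(0\to W\) for a bundle \(W\) on a closed invariant subset. It follows that (V) passes from \(X\) to any space that is proper over \(X\). It also follows that, for compact \(Z\), condition (V) just means that there are enough vector bundles. Conditions (D) and (I) are automatic in that case.

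\begin{proof}[Proof of Theorem~\textup{\ref{the:main}(1)}]
Let \(M\) be a compact manifold, possibly with boundary. Then \(X\times M\) satisfies (V). It also satisfies (D). Indeed, any open covering of \(Z\times M\) is refined by sets \(U\times O\), where \(U\) runs through a covering of \(Z\) with tame multiplicity and, for each \(U\), the set \(O\) runs through a covering of \(M\) of multiplicity at most \(\dim M+1\).

Let \(F\) be a Fredholm family with tame corank that is invertible over \(A\). Adding a locally constant number of copies of the bundle from Lemma~\ref{lem:dominate}, we get a bundle \(V\) such that \(\coker F_x\) embeds in \(V_x\) for all \(x\). So \(Z\) is covered by open sets \(U\) with contractions \(\phi_U\colon V\to\E^-\) such that \((F,\phi_U)\) is surjective over \(U\). Refine this covering as in Lemma~\ref{lem:colour}, and choose continuous functions \(\psi_U\colon Z\to[0,1]\) that are positive exactly on \(U\). The operators \(2^{-i}\sum_{U\in\U_i}\psi_U\phi_U\) are the components of an operator
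\[
\phi\colon W\defeq\bigoplus_{i\ge1}V|_{\{r\ge i\}}\to\E^-.
\]
Here \(W\) is a bundle, and \((F,\phi)\) is surjective everywhere. Hence \(E\defeq\ker(F,\phi)\) is a bundle. The coordinate projection \(\pi\colon E\to W\) is invertible over \(A\). We put
\[
\Ind F\defeq[E,W,\pi|_A]\in\VK^0_\G(X,A).
\]
This does not depend on the choice of \((W,\phi)\) with surjective \((F,\phi)\). Given another choice \((W',\phi')\), the homotopy \((\phi,t\phi')\) shows that \(W\) and \(W\oplus W'\) give the same class. In particular, \(\Ind\) commutes with restriction. If \(F\colon V^+\to V^-\) is a bundle map, then we may take \(W=V^-\) and \(\phi=-1\), so that
\begin{equation}\label{eq:Ind}
\Ind F=[V^+,V^-,F|_A].
\end{equation}

We claim that \(\mu^0_{X,A}(\Ind F)=[F]\). The families
\[
\begin{pmatrix}F&t\phi\\0&1\end{pmatrix}\colon\E^+\oplus W\to\E^-\oplus W
\]
are invertible over \(A\) and represent \([F]\). Let \(t=1\) and decompose the source as \(E^\bot\oplus E\). The matrix becomes triangular, and its diagonal entries are \(\pi\) and a family that is invertible at each point. Deforming the remaining entry to zero proves the claim.

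A class \(\xi\) that comes from \((V^+,V^-,\varphi)\) satisfies \(\abs\xi\le\rank V^++\rank V^-\), so that \(\abs\xi\) is tame. Conversely, let \(\xi=[F]\) have tame \(\abs\xi\). Choose \(F'\) as in Proposition~\ref{pro:corank}, with \(\varepsilon\) so small that the segment from \(F\) to \(F'\) is invertible over \(A\). Then \(\xi=\mu^0_{X,A}(\Ind F')\). This determines the range.

Suppose that two triples have the same image. Then the associated bundle maps are the ends of a Fredholm family on \(X\times[0,1]\) that is invertible over \(A\times[0,1]\). Its index at \((x,t)\) does not depend on \(t\), so that we may perturb it in the same way to a family \(F'\) with tame corank. By \eqref{eq:Ind} and a linear homotopy, \(\Ind F'\) restricts to the classes of the two triples at the ends. These are equal by Lemma~\ref{lem:basic}(3). Thus \(\mu^0_{X,A}\) is injective.

Finally, let \(n\ge1\) and apply the above to \(X\times\Sph^n\). The index of a class in \(\RK^{-n}_\G(X,A)\) at \((x,t)\) is independent of \(t\in\Sph^n\) and vanishes at the base point. So all classes belong to the range.
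\end{proof}

The second assertion of \cite[Theorem 6.4]{EM}, on K-theory with \(X\)-compact support, extends as well. Since \(\RK^*\) is periodic, negative degrees suffice to compute it.

\begin{corollary}
Let \(X\) satisfy \textup{(V)}, and let \(Y\) be a \(\G\)-space over \(X\) with finite-dimensional orbit space. Then
\[
\RK^{-n}_{\G,X}(Y)\cong\varinjlim\VK^{-n}_\G(A,\partial A)\qquad\text{for }n\ge1,
\]
where \(A\) runs through the closed invariant subsets of \(Y\) that are proper over \(X\).
\end{corollary}

\begin{proof}
This holds with \(\RK\) instead of \(\VK\) by \cite[Theorem 4.19]{EM} and excision. Each \(A\) satisfies (V) and (D), so that Theorem~\ref{the:main}(1) applies to it.
\end{proof}

\section{Characters and the inertia space}\label{sec:characters}

Let \(V\) be a bundle, and assume that \(g^N\) acts trivially on \(V_x\) for all \(g\in H_x\). Then the same holds at all \(y\) near \(x\). Indeed, since \(IX\to X\) is closed, we have \(\norm{g^N-1}<1\) on \(V_y\) for all \(g\in H_y\). This applies to all powers of \(g\) and so forces \(g^N=1\) on \(V_y\). In this situation, we say that \(V\) has \emph{finite exponent} at \(x\). The character of \(V\) then takes only finitely many values over a neighbourhood of \(x\), so that it is locally constant there.

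We write \(1_J\) for the characteristic function of \(J\subseteq IX\).

\begin{lemma}\label{lem:local}
Let \(X\) have enough vector bundles, let \(J\subseteq IX\) be clopen and invariant, and let \(\theta\colon H_x\to H\) be a continuous surjective homomorphism onto a finite group. Assume that \(1_J(x,g)\) depends only on the subgroup generated by \(\theta(g)\). Then \(\abs H\cdot1_J\) is the character of a difference of two bundles over an invariant neighbourhood of \(x\).
\end{lemma}

\begin{proof}
The inner products of \(\abs H\cdot1_J\) with the characters of \(H\) are algebraic integers that are fixed by the Galois group. So they are integers, and \(\abs H\cdot1_J\) is the character of a virtual representation \([\sigma^+]-[\sigma^-]\) of \(H\). Embed \(\sigma^\pm\) in the fibre of a bundle. By Lemma~\ref{lem:basic}(1) and functional calculus, the projections onto \(\sigma^\pm\) extend to projections near the orbit of \(x\). Their ranges have finite exponent at \(x\). So the difference of their characters is locally constant, and it agrees with \(\abs H\cdot1_J\) on \(H_x\). Since \(IX\to X\) is closed, both agree over a neighbourhood of \(x\).
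\end{proof}

We glue these local classes by the polynomials that lift idempotents modulo nilpotent ideals.

\begin{proposition}\label{pro:glue}
Assume \textup{(D)}. Let \(J\subseteq IX\) be clopen and invariant, and let \(A\) be a closed invariant subset of \(X\) over which \(J\) is empty. Let \(c\colon Z\to\N_{\ge1}\) be locally constant, and assume that \(c\cdot1_J\) is the character of a difference of bundles near each orbit. Then there are \(\xi\in\RK^0_\G(X,A)\) and a locally constant \(c'\colon Z\to\N_{\ge1}\) with \(\chi_\xi=c'\cdot1_J\).
\end{proposition}

\begin{proof}
Call a closed set \(B\subseteq Z\) \emph{good} if some class in \(\RK^0_\G(X_B)\) has the character \(e\cdot1_J\) for a locally constant \(e\colon Z\to\N_{\ge1}\). This may be checked on the pieces of a partition of \(Z\) into clopen sets.

We claim that the union of two good sets \(B_1\) and \(B_2\) is good. We may choose classes \(\xi_1\) and \(\xi_2\) for them with the same function \(e\). Over \(B\defeq B_1\cap B_2\), the classes
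\[
a\defeq\xi_1-\xi_2,\qquad b\defeq\xi_2(e-\xi_2)
\]
have zero character, hence zero index. By Lemma~\ref{lem:basic}(1) and (2), they vanish near each orbit in \(X_B\). Apply Lemma~\ref{lem:colour} and pass to a piece of a clopen partition. We may then assume that \(e\) is constant and that \(B\) is covered by \(m\) closed sets over which both \(a\) and \(b\) vanish. Lifting the factors to the corresponding relative groups shows that \(a^ib^j=0\) for \(i+j\ge m\).

Consider the polynomial
\[
P(t)\defeq(2m+1)!\int_0^t s^m(e-s)^m\,\mathrm ds\in\Z[t].
\]
For \(1\le i\le m+1\), the polynomial \(P^{(i)}/i!\) is divisible by \((t(e-t))^{m+1-i}\) in \(\Z[t]\). Hence Taylor's formula gives \(P(\xi_1)=P(\xi_2)\) over \(B\). By the Mayer--Vietoris sequence, these two classes come from a class over \(B_1\cup B_2\). Its character is \(P(e)\cdot1_J\), and \(P(e)>0\). This proves the claim.

By assumption, \(Z\) has an open covering such that the union of any discrete family that refines it is good. Lemma~\ref{lem:colour} and the claim show that \(Z\) is good. Finally, apply the argument above with \(B_1=Z\), \(B_2=\G\backslash A\) and \(\xi_2=0\). The resulting class vanishes on \(A\) because \(P(0)=0\), so that it lifts to \(\RK^0_\G(X,A)\).
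\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{the:main}(2)}]
A relative class has the same indices as its image in \(\RK^0_\G(X)\). In view of part (1), we must show that (I) holds if and only if \(\abs\xi\) is tame for all \(\xi\in\RK^0_\G(X)\).

Assume (I) and let \(\xi=[F]\). Lemma~\ref{lem:dominate} for \(F\) and \(F^*\) gives a bundle \(V\) that contains all irreducible summands of the kernels and cokernels of \(F\). The function \(h\defeq\dim\ker F+\dim\coker F\) is upper semicontinuous and bounds \(\abs{\chi_\xi}\). Let \(S\subseteq Z\) be the closed set where \(V\) does not have finite exponent. The stabilisers over \(S\) are infinite. So Lemma~\ref{lem:order} gives a locally constant \(r\) with \(h<r\) on \(S\), hence near \(S\).

Near a point outside \(S\), the values of \(\chi_\xi\) are signed sums of boundedly many roots of unity of bounded order. Thus \(\chi_\xi\) is locally constant over \(Z\setminus S\), and \(\max(\abs{\chi_\xi},r)\) is locally constant on all of \(IX\). Rounding up and using (I), we see that \(\abs{\chi_\xi}\) is tame. Each multiplicity in \(\ind_x\xi\) is bounded in absolute value by the maximum of \(\abs{\chi_\xi}\) on \(H_x\). Therefore,
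\[
\abs\xi(x)\le\dim V_x\cdot\max_{g\in H_x}\abs{\chi_\xi(x,g)},
\]
and \(\abs\xi\) is tame.

Conversely, let \(f\colon IX\to\N\) be invariant and locally constant. Since \(\abs{\chi_\xi}\le\abs\xi\), it suffices to find a class \(\xi\) with \(\chi_\xi\ge f\). Put
\[
\tilde f(x,g)\defeq\max_{i\in\Z}f(x,g^i).
\]
On \(H_x\), the function \(f\) factors through a finite quotient \(\theta\colon H_x\to H\). Since \(IX\to X\) is proper, \(\theta\) extends to a locally constant map on the part of \(IX\) over a neighbourhood of \(x\). Over a smaller neighbourhood, the extension is multiplicative on each stabiliser and \(f\) factors through it. Hence \(\tilde f\) is locally constant, and the clopen sets \(J_k\defeq\{\tilde f\ge k\}\) satisfy the assumption of Lemma~\ref{lem:local} at each point.

Fix \(k\ge1\). Let \(h(x)\) be the least \(m\) such that \(m!\cdot1_{J_k}\) is the character of a difference of bundles near the orbit of \(x\). This function is upper semicontinuous, and Lemma~\ref{lem:local} shows that it is finite and at most \(\abs{H_x}\). By Lemma~\ref{lem:order}, it is bounded by a locally constant function \(r\). So Proposition~\ref{pro:glue} applies to \(J_k\) with \(c=r!\).

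Since \(\tilde f\) is bounded over each \(Z_j\), there are integers \(j(k)\to\infty\) such that \(J_k\) is empty over \(Z_{j(k)}\); here we let \(Z_{-1}\defeq\emptyset\). We get contractive Fredholm families \(F_k\) with characters at least \(1_{J_k}\) whose Hilbert modules vanish over \(Z_{j(k)}\). Their direct sum is locally finite, hence a Fredholm family. Its character is at least \(\sum_{k\ge1}1_{J_k}=\tilde f\ge f\).
\end{proof}

\section{Necessity of the conditions}\label{sec:necessity}

\subsection{Classes on closed subsets}

We view \(\RK^{-2}_\G(A)\) as a subgroup of \(\RK^0_\G(A\times\Sph^2)\) and denote the Bott class by \(\beta\in\K^0(\Sph^2)\). We do not distinguish a bundle on \(X\) from its pull-backs.

\begin{lemma}\label{lem:clutch}
Let \(\mu^{-1}_{X,A}\) and \(\mu^{-2}_{X,\emptyset}\) be surjective and let \(\mu^{-1}_{X,\emptyset}\) be injective. Then each \(\eta\in\RK^{-2}_\G(A)\) has the form \([E]-[V]\), where \(V\) is a bundle on \(X\) and \(E\) is a bundle on \(A\times\Sph^2\) with \(E|_{A\times\{\star\}}\cong V|_A\).
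\end{lemma}

\begin{proof}
The classes of this form are closed under addition. They include all restrictions of classes in \(\RK^{-2}_\G(X)\), by the surjectivity of \(\mu^{-2}_{X,\emptyset}\) and Lemma~\ref{lem:basic}(3).

Let \(T\defeq X\times\Sph^1\cup A\times\D^2\) and \(X_\star\defeq X\times\{\star\}\) with \(\star\in\Sph^1\). Excision and homotopy invariance give
\begin{gather*}
\RK^0_\G(T,X\times\Sph^1)\cong\RK^{-2}_\G(A),\\
\RK^0_\G(T,X_\star)\cong\RK^0_\G(T,X_\star\cup A\times\D^2)\cong\RK^{-1}_\G(X,A).
\end{gather*}
The exact sequence for \(X_\star\subseteq X\times\Sph^1\subseteq T\) becomes
\[
\RK^{-2}_\G(X)\to\RK^{-2}_\G(A)\xrightarrow{j}\RK^0_\G(T,X_\star)\to\RK^{-1}_\G(X).
\]
The first map is restriction, by naturality for \(T\subseteq X\times\D^2\).

Represent \(j(\eta)\in\RK^{-1}_\G(X,A)\) by a triple \((V^+,V,\varphi)\) on \(X\times\Sph^1\). By Lemma~\ref{lem:basic}(3), we may assume that \(V\) comes from \(X\). Glue \(V^+\) along \(\varphi\) to the bundle \(V\) on \(A\times\D^2\). This gives a bundle \(\tilde V\) on \(T\) with \(j(\eta)=[\tilde V,V,\varphi|_{X_\star}]\).

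By exactness, \((V^+,V,\varphi|_{X_\star})\) vanishes in \(\RK^{-1}_\G(X)\), hence in \(\VK^{-1}_\G(X)\). After adding a bundle, which we may again take to come from \(X\), the map \(\varphi|_{X_\star}\) therefore extends to an isomorphism \(\psi\colon V^+\to V\) on \(X\times\Sph^1\). Let
\[
\eta'\defeq[\tilde V,V,\psi]\in\RK^0_\G(T,X\times\Sph^1).
\]
Using \(\psi\) to collapse the boundary of \(\D^2\), we see that \(\eta'\) has the required form. Since \(j(\eta')=j(\eta)\), the difference \(\eta-\eta'\) comes from \(\RK^{-2}_\G(X)\).
\end{proof}

\subsection{An obstruction to small rank}

We use integral \v Cech cohomology for compact spaces. If \(\kappa\in H^*(BU)\) and \(\xi\in\K^0(C)\) has rank zero, then \(\kappa(\xi)\in H^*(C)\) denotes the corresponding characteristic class.

\begin{lemma}\label{lem:kappa}
For each \(n\ge1\), there are a class \(\kappa_n\in H^*(BU)\) and a number \(\Phi(n)\in\N\) with the following properties.
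\begin{enumerate}[label=\textup{(\arabic*)}]
\item Let \(C\) be compact and metrisable and let \(\xi\in\K^0(C)\) have rank zero. If \(\xi\times\beta=[E]-[V]\) for a vector bundle \(E\) on \(C\times\Sph^2\) of rank at most \(n\) and a vector bundle \(V\) on \(C\), then \(\kappa_n(\xi)=0\).
\item Each compact metrisable space \(Y\) with \(\Phi(n)\le\dim Y<\infty\) has a closed subset \(C\) with a class \(\xi\in\K^0(C)\) of rank zero such that \(\kappa_n(\xi)^n\ne0\).
\end{enumerate}
\end{lemma}

\begin{proof}
Let \(B_n\) be the space of null-homotopic maps \(\Sph^2\to BU(n)\). It fibres over \(BU(n)\), with fibre homotopy equivalent to \(\Omega SU(n)\). The cohomology of both the base and the fibre is torsion-free and concentrated in even degrees, and its rank grows polynomially with the degree; see \cite{Bott} for the fibre. The Serre spectral sequence gives the same properties for \(B_n\).

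Let \(\mathbb E\) be the tautological vector bundle on \(B_n\times\Sph^2\). Bott periodicity gives a map \(u\colon B_n\to BU\) with \([\mathbb E]-[\mathbb E|_{B_n\times\{\star\}}]=u\times\beta\). The ranks of the groups \(H^{2j}(BU)\) are the partition numbers, which grow faster than any polynomial. So \(u^*\colon H^{2j}(BU)\to H^{2j}(B_n)\) has a non-zero kernel for some \(j\). Since the target is torsion-free, the kernel contains a class \(\kappa_n\) that is not divisible by any prime.

In (1), restriction to the base point gives \([V]=[E|_{C\times\{\star\}}]\). After adding trivial bundles, \(E\) has rank \(n\). It is trivial on each sphere because \(\xi\) has rank zero. So it is classified by a map \(C\to B_n\), which pulls \(u\) back to \(\xi\). Hence \(\kappa_n(\xi)=0\).

Since \(H^*(BU)\) is a polynomial ring, \(\kappa_n^n\) is not divisible by any prime either. Its restriction \(\alpha\) to a sufficiently large complex Grassmannian \(M\subseteq BU\) has the same property. By Poincar\'e duality, \(\alpha\alpha'\) generates the top cohomology of \(M\) for some \(\alpha'\). Let \(\Phi(n)\) be any integer greater than twice the real dimension of \(M\).

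Let \(\Phi(n)\le d=\dim Y<\infty\). There are a closed set \(Y_0\subseteq Y\) and a map \(Y_0\to\Sph^{d-1}\) that does not extend to \(Y\) \cite[Chapter VI]{HW}. Extend it to \(g\colon Y\to\D^d\). By Hopf's Extension Theorem \cite[Chapter VIII]{HW}, the generator \(\omega\) of \(H^d(\D^d,\Sph^{d-1})\) has non-zero pull-back to \(H^d(Y,Y_0)\).

Embed \(M\) in the interior of \(\D^d\), with a closed tubular neighbourhood \(\pi\colon T\to M\) and Thom class \(\tau\). Up to sign, \(\omega\) is the image of \(\pi^*(\alpha\alpha')\tau\in H^d(T,\partial T)\). Since \(g^*\omega\ne0\), the class \(g^*\pi^*\alpha\) cannot vanish on \(C\defeq g^{-1}(T)\). So the map \(\pi g\colon C\to M\subseteq BU\) defines a class \(\xi\) as in (2).
\end{proof}

To apply this to equivariant bundles, we pass to fixed vectors. These form vector bundles only on suitable subsets, and we must control how many subsets are needed.

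\begin{lemma}\label{lem:strata}
Let \(C\subseteq Z\) be compact with \(\abs{H_x}\le n\) for all \(x\in X_C\), and let \(\Theta\) be a bundle on \(X_C\). Let \(\mathcal A_x\) be the linear span of the image of \(H_x\) in \(\End(\Theta_x\oplus\C)\). Then \(a(x)\defeq\dim\mathcal A_x\) is an upper semicontinuous function \(C\to\{1,\dotsc,n\}\). If \(a\) is constant on a closed set \(L\subseteq C\), then the spaces of \(H_x\)-fixed vectors in any direct summand of \(\Theta\) form a vector bundle on \(L\).
\end{lemma}

\begin{proof}
Choose equivariant endomorphisms \(T_1,\dotsc,T_s\) of \(\Theta\oplus\C\) whose values at \(x\) span the commutant of \(\mathcal A_x\). Let \(\mathcal B_y\) be the commutant of their values at \(y\). Then \(\mathcal A_y\subseteq\mathcal B_y\), with equality for \(y=x\) by the Bicommutant Theorem. The spaces \(\mathcal B_y\) are the kernels of a continuous family of linear maps. So \(a(y)\le\dim\mathcal B_y\le a(x)\) near \(x\). This shows that \(a\) is upper semicontinuous and that the \(\mathcal A_y\) form a vector bundle over \(X_L\).

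A vector \(v\in\Theta_y\) is fixed if and only if \(Tv=\lambda v\) for all \(T\oplus\lambda\in\mathcal A_y\). Hence the dimension of the fixed subspace of \(\Theta\) is upper semicontinuous on \(L\). For any bundle, this dimension is lower semicontinuous because fixed vectors extend to invariant sections. So it is locally constant on \(L\) for \(\Theta\) and for each summand. Invariant sections then provide local frames.
\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{the:main}(3)}]
Let \(W\) be a bundle on a closed invariant set \(A\). Write \([W]\times\beta=[E]-[V]\) as in Lemma~\ref{lem:clutch}. Restriction to the orbit of \(x\in A\) gives an equation in \(R(H_x)\otimes\K^0(\Sph^2)\). Its right hand side only involves irreducible representations that occur in \(V_x\). So \(V\) dominates \(W\), and (V) holds.

To prove (D), we use Proposition~\ref{pro:D}. Let \((Y_k)\) be a discrete family of continua. By the assumption on \(Z\), all but finitely many have finite dimension. We may ignore the others, and also those with \(\dim Y_k<\Phi(1)\). Choose \(\Phi\) strictly increasing and define \(n_k\) by
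\[
\Phi(n_k)\le\dim Y_k<\Phi(n_k+1).
\]
It suffices to show that \((n_k)\) is tame. Lemma~\ref{lem:order} takes care of those \(k\) for which some stabiliser over \(Y_k\) has more than \(n_k\) elements. So we may assume that there are no such \(k\).

Choose \(C_k\subseteq Y_k\) and \(\xi_k\in\K^0(C_k)\) as in Lemma~\ref{lem:kappa}(2) for \(n_k\). Let \(A\defeq\bigsqcup X_{C_k}\). The pull-backs of the classes \(\xi_k\times\beta\) form a class in \(\RK^{-2}_\G(A)\), which we write as \([E]-[V]\) using Lemma~\ref{lem:clutch}. We claim that \(\rank V>n_k\) on \(Y_k\). This will finish the proof because \(\rank V\) is locally constant on \(Z\).

Suppose that \(\rank V\le n_k\) on \(Y_k\) for some \(k\), and drop the index \(k\). Write \(\xi\times\beta=[P^+]-[P^-]\) with vector bundles \(P^\pm\) on \(C\times\Sph^2\). The cocompact space \(X_C\times\Sph^2\) satisfies (V) and (D). So the injectivity in part (1) gives a bundle \(E'\) on it with
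\[
\Theta\defeq E\oplus P^-\oplus E'\cong V\oplus P^+\oplus E'.
\]
Apply Lemma~\ref{lem:strata} to \(\Theta\) on \(X_C\times\Sph^2\). The representation \(\Theta_{(x,t)}\) is independent of \(t\) up to isomorphism, so that \(a\) is a function on \(C\). Let \(L\subseteq C\) be a closed set on which \(a\) is constant. Taking fixed vectors in the isomorphism above, we get
\[
\xi|_L\times\beta=[E^{\mathrm{fix}}]-[V^{\mathrm{fix}}]\in\K^0(L\times\Sph^2).
\]
Since \(\rank E^{\mathrm{fix}}\le n\), Lemma~\ref{lem:kappa}(1) shows that \(\kappa_n(\xi)\) vanishes on \(L\). By the continuity of \v Cech cohomology, it vanishes on a closed neighbourhood of \(L\).

We now find closed sets \(L_n,\dotsc,L_1\subseteq C\) on which \(\kappa_n(\xi)\) vanishes and such that the interiors of \(L_n,\dotsc,L_i\) cover \(\{a\ge i\}\). This is possible by descending induction: the part of \(\{a\ge i\}\) that is not yet covered is closed, and \(a=i\) on it. These \(n\) sets cover \(C\), so that \(\kappa_n(\xi)^n=0\). This contradicts the choice of \(\xi\).
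\end{proof}

\section{Application to connected orbit spaces}

We say that \(X\) has \emph{no small stabilisers} if the units in \(IX\) have an open neighbourhood \(\mathcal N\) that contains no non-trivial subgroup of any \(H_x\). This holds for all actions of Lie groups, Lie groupoids and \'etale groupoids.

\begin{theorem}\label{the:connected}
Let \(Z\) be connected and let \(X\) have no small stabilisers. Then \textup{(V)} and \textup{(D)} hold together if and only if
\begin{enumerate}[label=\textup{(\alph*)}]
\item \(X\) has enough vector bundles, and
\item there is a compact set \(C\subseteq Z\) such that \(Z\setminus C\) has finite dimension and the stabilisers over \(Z\setminus C\) have bounded finite order.
\end{enumerate}
\end{theorem}

The main step is to construct a bundle that is full outside \(C\). This is a relative version of \cite[Theorem 1.1]{Pardon} that allows stabilisers of positive dimension over \(C\). As in \cite{BL}, we first find a virtual class with large multiplicities and then realise it by a bundle.

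\begin{proof}
Assume (V) and (D). Then (a) is the case of (V) for a single orbit. If (b) fails, then either the orders of the stabilisers or the dimensions of the shells are unbounded at infinity; here we use the Countable Sum Theorem for dimension. The first alternative contradicts Lemma~\ref{lem:order}. The second one contradicts Proposition~\ref{pro:D}, because the dimension of a compact metrisable space is the supremum of the dimensions of its components.

Conversely, assume (a) and (b), with bounds \(d\) for the dimension and \(N\) for the orders. Then (D) follows from Proposition~\ref{pro:D}.

Each \(H_x\) is a compact group without small subgroups and so has a faithful finite-dimensional representation. By (a), some bundle is faithful at \(x\). It is faithful near \(x\), because its kernels near \(x\) lie in \(\mathcal N\). So there is a bundle \(V\) that is faithful over a compact neighbourhood \(C'\) of \(C\). Let \(K_x\subseteq H_x\) be the kernel of \(V_x\), and put
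\[
J\defeq\{(x,g)\in IX\mid g\in K_x,\ g\ne1\}.
\]
This set is empty over \(C'\). Over \(Z\setminus C\), the character of \(V\) is locally constant, so that the condition \(g\in K_x\) is clopen. So is the condition \(g=1\), which is equivalent there to \(g,g^2,\dotsc,g^N\in\mathcal N\). Thus \(J\) is clopen. By Lemma~\ref{lem:local}, we may apply Proposition~\ref{pro:glue} with the constant \(N!\). We get \(\xi\in\RK^0_\G(X,X_{C'})\) with \(\chi_\xi=c\cdot1_J\) for an integer \(c\ge1\).

Let \(x\notin X_C\) and let \(\varrho\) be an irreducible representation of \(H_x\). On \(H_x\), we have \(1_J=1_{K_x}-1_{\{1\}}\). If \(\varrho\) is non-trivial on \(K_x\), then its multiplicity in \(-\ind_x\xi\) is the positive integer \(c\dim\varrho/\abs{H_x}\). Otherwise, the multiplicity is at least \(-cN\), and \(\varrho\) occurs in \(V'\defeq\bigoplus_{i=0}^NV^{\otimes i}\) by the Burnside--Brauer Theorem. So all irreducible representations have multiplicity greater than \(d\) in the index of
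\[
(d+1)\bigl((cN+1)[V']-\xi\bigr)
\]
at \(x\). Represent this class by a Fredholm family whose target module vanishes over \(C'\). Lemma~\ref{lem:generic} applies with \(m=0\) to each compact subset of \(Z\setminus C\). By Baire's Theorem, some perturbation is surjective everywhere. Its kernel is a bundle on \(X\) that is full outside \(C\).

Given a bundle \(W\) on a closed invariant subset, Lemma~\ref{lem:dominate} provides a bundle that dominates \(W\) over \(C\). Adding the bundle just constructed proves (V).
\end{proof}

\begin{corollary}\label{cor:groups}
Let \(\G\) be a discrete group, an \'etale groupoid, or a closed subgroup of an almost connected Lie group. Let \(X\) be a proper \(\G\)-space with connected, locally finite-dimensional orbit space \(Z\). Then \(\mu^{-n}_{X,A}\) is bijective for all \(A\) and all \(n\ge1\) if and only if \(\dim Z<\infty\) and the stabilisers have bounded finite order outside a compact subset of \(Z\). It is bijective for all \(A\) and all \(n\ge0\) if and only if, in addition, each invariant locally constant function \(IX\to\N\) is bounded.
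\end{corollary}

\begin{proof}
By Theorems \ref{the:main} and \ref{the:connected}, we only have to see that (b) implies (a). For closed subgroups of almost connected groups, (a) always holds by the proof of \cite[Theorem 6.15(1)]{EM}, which does not need cocompactness. In the other cases, \(\G\ltimes X\) is proper and \'etale and presents a separated orbispace. By (b), its stabilisers have bounded order, and each open covering of \(Z\) has a locally finite refinement with finite-dimensional nerve. Under these assumptions, \cite[Theorem 1.1]{Pardon} provides a bundle whose fibres are non-zero multiples of the regular representations.
\end{proof}

\begin{example}
Let \(\G\) be trivial and let \(X\) be connected and locally finite-dimensional. Then vector bundles compute \(\RK^*(X,A)\) for all closed subsets \(A\) if and only if \(\dim X<\infty\). The sufficiency of finite dimension for \(A=\emptyset\) is mentioned as folklore in \cite[\S5.1]{EM}.
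\end{example}

\begin{example}
Let \(X\) be an orthogonal representation of a compact Lie group \(G\). Then \(IX\) deformation retracts onto \(\{0\}\times G\), so that (I) holds. Since there are only finitely many orbit types, \eqref{eq:mu} is bijective for all \(A\) and \(n\) if and only if all non-zero vectors have finite stabilisers. For instance, this holds for the circle acting on \(\C\) by rotations, although there is no full vector bundle. It fails for the circle acting trivially on \(\R\), although there are enough vector bundles.
\end{example}

\begin{example}
Let \(G=\Z/2\) act on the chain of circles
\[
X\defeq\{(s,t)\in\R^2\mid s\ge0,\ \abs t=\abs{\sin\pi s}\}
\]
by \((s,t)\mapsto(s,-t)\). The orbit space is a ray, and the regular representation gives a full vector bundle. So \(\mu^{-n}_{X,A}\) is bijective for \(n\ge1\). But the fixed point set is \(\N\), so that \(IX=X\sqcup\N\) violates (I).

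The exact sequence of the pair \((X,\N)\) identifies \(\RK^0_G(X)\) with the group of sequences in \(R(G)\) of constant virtual dimension. By Theorem~\ref{the:main}(1), \(\VK^0_G(X)\) is the subgroup of bounded sequences. Hence finite dimension and a full vector bundle do not give an isomorphism in degree zero. Moreover, the Bott map \(\VK^0_G(X)\to\VK^{-2}_G(X)\) is not surjective.
\end{example}

\section{Conclusion}

Three phenomena at infinity may prevent vector bundles from computing representable K-theory: the stabilisers may grow, the dimension may grow, and the characters of K-theory classes may grow. Excluding them by (V), (D) and (I) suffices for any proper action of a locally compact groupoid with Haar system. The third phenomenon only affects surjectivity in degree zero.

One case of the converse remains open. Condition (V) is necessary without any restriction, but our proof of (D) detects dimension by cohomology and so only sees finite-dimensional compact sets. We do not know whether (D) is necessary if the orbit space has infinite-dimensional compact subsets outside each compact set.

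\end{document}
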